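\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Reconstructing Relaxation Laws on the Whole Time Axis\\ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct approximants that recover a relaxation law, uniformly for all times, from its power series truncated at order $N$. For every analytic observable of an analytic system of $d$ differential equations tending to a linearly stable equilibrium, the error is at most $\exp(-cN^\beta)$. Here $\beta=d/(2d-1)$ for real relaxation rates, and $\beta$ is also found explicitly for complex rates. The approximants use neither the equations, nor $d$, nor the values of the rates, yet no method can achieve a larger $\beta$. For $d=1$ the convergence is geometric, whereas self-similar exponential, factor and Pad\'e approximants can all fail.
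\end{abstract}

\section{Introduction}

A system displaced from a stable equilibrium ends its return exponentially, but the return as a whole is seldom one exponential. Each degree of freedom brings its own rate, and nonlinearity generates all sums of these rates. Creep of a frictional contact, chemical kinetics and damped anharmonic oscillations all behave in this way. The measured quantity has the form
\begin{equation}\label{ode}
\phi(t)=H(x(t)),\qquad \dot x=F(x),\qquad x(t)\in\mathbb R^d,\qquad x(t)\to x_*\quad(t\to\infty).
\end{equation}
We take $F$ and $H$ to be real analytic near the closure of the trajectory. The rates $\gamma_1,\dots,\gamma_d$ are the eigenvalues of $-F'(x_*)$, and we assume that
\begin{equation}\label{angle}
\gamma_i\ne0,\qquad |\arg\gamma_i|\le\theta<\pi/2 .
\end{equation}

Often only the onset of the process is accessible, through the coefficients $a_0,\dots,a_N$ of the expansion $\phi(t)=\sum a_kt^k$. One would like to deduce from them the entire curve, including its final value. The appropriate measure of error is then $\|f\|=\sup_{t\ge0}|f(t)|$.

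Gluzman, Sornette and Yukalov \cite{GSY} treated this problem with self-similar exponential approximants \cite{YG}, which in their setting are the continued exponentials of Bender and Vinson \cite{BV}. In several examples, among them a friction law of the type (\ref{ode}), these were more accurate than Pad\'e approximants. The evidence was numerical, as it was for the factor approximants that followed \cite{factor}. Other accurate schemes build in the long-time behavior, which is derived beforehand from the equations \cite{Barlow}.

On the rigorous side, Costin and Dunne \cite{CD} showed that re-expansion in a uniformizing variable is optimal among functions of given growth on a given Riemann surface. A recent preprint \cite{RAPID} uses a change of time to continue stable trajectories holomorphically over the infinite horizon, and then applies Pad\'e approximants. However, a domain of analyticity and a decay rate yield only limited uniform accuracy. The function $e^{-t}[t/(t+2)]^{N+1}$ is bounded by $|e^{-t}|$ for $\re t>-1$ and has $a_0=\dots=a_N=0$, but it exceeds $e^{-C\sqrt N}$ at $t=\sqrt N$. For sampled data there are related results on prediction under an unknown recurrence \cite{HJNO} and on fitting the leading terms of infinite exponential sums \cite{KBG}. We know of no earlier determination of the accuracy attainable for (\ref{ode}).

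Here we show that this accuracy is $\exp(-{\rm const}\cdot N^\beta)$, where
\begin{equation}\label{beta}
\beta=\frac{d}{d+\nu(d-1)},\qquad \nu=\frac{\pi}{\pi-2\theta}.
\end{equation}
Explicit approximants attain it for every law (\ref{ode})--(\ref{angle}), resonances included. Their only input besides $a_0,\dots,a_N$ is $\theta$, and even this can be dropped at the price of replacing $\beta$ by any smaller number. Conversely, for almost every spectrum no method has a larger exponent, even if the system is linear and known. For real rates, $\beta=d/(2d-1)$ exceeds the above barrier $1/2$ in every dimension.

The idea is to continue the series to a time at which few modes remain visible, and to let the signal supply a recurrence for them. We borrow conformal re-expansion \cite{CD}, Prony's recurrence \cite{Prony}, Capon's choice of a separate filter for each frequency \cite{Capon}, and Lepski's selection rule \cite{Lepski}. Comparing a fitted filter with an ideal one is in the spirit of Ref.~\cite{HJNO}.

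Section 2 defines the approximants and bounds their error. Section 3 applies them to explicit functions and to noisy coefficients, and compares them with the older approximants. Section 4 proves that (\ref{beta}) is attained for differential equations and cannot be improved.

\section{Adaptive Exponential Approximants}

Let $\phi$ be real analytic on $[0,\infty)$. Given $\nu\ge1$ and a positive integer $J$, introduce the change of time
\begin{equation}\label{map}
t=T(w)=\frac{\ln\zeta}{J}+\epsilon(\sqrt\zeta-1)+\epsilon^2(\zeta-1),\qquad
\zeta=(1-w)^{-1/\nu},\quad \epsilon=e^{-J^2}.
\end{equation}
It maps $[0,1)$ increasingly onto $[0,\infty)$; let $w(t)$ be its inverse. Write
\[
\phi(T(w))=\sum_{k\ge0}b_kw^k,\qquad \psi_N(t)=\sum_{k=0}^Nb_kw(t)^k .
\]
Since $T(0)=0$, the function $\psi_N$ depends only on $a_0,\dots,a_N$. It will be used only up to a finite time.

Let $N\ge2$ and $n_0=\lceil\ln^2N\rceil$. For each trial number of modes $n$, with $n_0\le n\le N$, put
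\[
\delta=e^{-7n},\qquad S_n=\tfrac14T(e^{-8n/N}),\qquad h=S_n/n .
\]
Any $t\ge S_n$ is uniquely $s+mh$, with $S_n\le s<S_n+h$ and an integer $m\ge0$. Form the increments
\[
u_j=\psi_N(s+jh+h)-\psi_N(s+jh),\qquad 0\le j<2n,
\]
which involve only times in $[S_n,4S_n]$. For a complex polynomial $Q(y)=\sum_{i=0}^nq_iy^i$, write $(Q*u)_j=\sum_{i\le\min(j,n)}q_iu_{j-i}$. Let $Q_z$ minimize
\begin{equation}\label{cost}
{\cal F}(Q)=\sum_{j=n}^{2n-1}|(Q*u)_j|^2+\delta^2\sum_{i=0}^n|q_i|^2
\qquad\text{subject to}\quad Q(z)=1 .
\end{equation}
If $G$ is the real positive definite matrix of the form $\cal F$ and $v=(1,z,\dots,z^n)^{\rm T}$, the coefficient vector of $Q_z$ is $G^{-1}\bar v/(v^{\rm T}G^{-1}\bar v)$. The denominator is positive for every $z$, so no spurious poles can arise. Define
\begin{equation}\label{approx}
\begin{gathered}
U(z)=\sum_{j=0}^{n-1}(Q_z*u)_jz^j,\\
\phi_{Nn}(s+mh)=\psi_N(s)+\frac1{2\pi i}\oint_{|z|=e^{1/(2n)}}U(z)\,\frac{1-z^{-m}}{z-1}\,dz ,
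\end{gathered}
\end{equation}
and set $\phi_{Nn}(t)=\psi_N(t)$ for $t<S_n$. These functions are bounded, and they are real because $U(\bar z)=\overline{U(z)}$.

We thus have a table of approximants, from which one entry must be selected. For each $t$ we put $\phi_N^*(t)=\phi_{Nn}(t)$, with the largest $n\le N$ such that
\begin{equation}\label{select}
|\phi_{N,k+1}(t)-\phi_{Nk}(t)|\le2e^{-k}\qquad\text{for all } n_0\le k<n .
\end{equation}

Convergence rests on two properties of the law. The first expresses analyticity, and the second says how long one must wait until $n$ modes suffice.

\begin{itemize}
\item[(A)] $|b_k|\le J$ for all $k$.
\item[(B)] There are $D\ge1$ and $\eta\ge0$ as follows. For every $n\ge1$ and $S\ge Dn^\eta$, there exist complex $\lambda_1,\dots,\lambda_n$ with $\re\lambda_k\ge k/S$ and a function $E$ such that
\[
\frac{d}{dt}\prod_{k=1}^n\Big(\frac d{dt}+\lambda_k\Big)E=0,\qquad
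|\phi(t)-E(t)|\le e^{-7n}\quad(t\ge S).
\]
\end{itemize}
The $\lambda_k$ may be arbitrarily close or equal. The construction uses none of $\lambda_k$, $D$, $\eta$.

\begin{theorem}\label{general}
Under {\rm(A)} and {\rm(B)},
\[
\|\phi-\phi_N^*\|\le\exp\big(-cN^{1/(1+\nu\eta)}\big)\qquad(N\ge N_0),
\]
where $c>0$ and $N_0$ depend only on $\nu,J,D,\eta$.
\end{theorem}

We first estimate the error of $U$.

\begin{lemma}
Let $P(y)=\prod_{k=1}^n(1-\mu_ky)$ with $|\mu_k|\le e^{-k/n}$. Suppose that a sequence $(e_j)_{j\ge0}$ satisfies $(P*e)_j=0$ for $j\ge n$, and that $|u_j-e_j|\le4\delta$ for $j<2n$. Then
\[
\Big|U(z)-\sum_{j\ge0}e_jz^j\Big|\le130\,n^2\,144^n\delta\qquad\text{for } |z|=e^{1/(2n)} .
\]
\end{lemma}

\begin{proof}
The series converges because $|\mu_kz|<1$. Let $|Q|_1$ denote the sum of the moduli of the coefficients of $Q$. We have $|P|_1\le2^n$. The function $-\ln(1-e^{-x})$ is convex, so
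\[
-\ln|P(z)|\le-\sum_{k=1}^n\ln\big(1-e^{-(k-1/2)/n}\big)
\le-n\int_0^\infty\ln(1-e^{-x})\,dx=\frac{\pi^2n}6 .
\]
Hence $|P(z)|\ge6^{-n}$. The polynomial $P/P(z)$ is admissible in (\ref{cost}), and $|P/P(z)|_1\le K:=12^n$. It annihilates $e$, so its cost is at most $(16n+1)\delta^2K^2$. The minimizer $Q=Q_z$ therefore satisfies
\[
|Q|_1\le6nK,\qquad |(Q*u)_j|\le5n\delta K\quad(n\le j<2n).
\]

Put $r_j=(Q*e)_{n+j}$ and $R(y)=\sum_{j\ge0}r_jy^j$. The last bounds give $|r_j|\le29n\delta K$ for $j<n$. The sequence $r$ is a combination of shifts of $e$, so it obeys the same recurrence. Thus $PR$ is a polynomial of degree less than $n$, with $|PR|_1\le2^n\cdot29n^2\delta K$. Since $|z|^{2n}=\exp(1)$, it follows that $|z^nR(z)|\le79n^2\delta K^2$.

Finally, $Q(z)=1$ gives
\[
\sum_{j\ge0}e_jz^j=\sum_{j<n}(Q*e)_jz^j+z^nR(z).
\]
The first sum on the right differs from $U(z)$ by at most $n|z|^n\cdot4\delta|Q|_1\le48n^2\delta K$.
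\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By (A) and analytic continuation, $\sum b_kw^k$ represents $\phi(T(w))$ on $[0,1)$. For $t\le4S_n$ we have $w(t)\le e^{-8n/N}$. Hence, for large $N$ and all $n\ge n_0$,
\begin{equation}\label{first}
|\phi(t)-\psi_N(t)|\le\frac{Jw^{N+1}}{1-w}\le JNe^{-8n}\le\delta\qquad(t\le4S_n).
\end{equation}
From (\ref{map}), $4S_n\ge\epsilon^2[(N/8n)^{1/\nu}-1]$. So $S_n\ge Dn^\eta$ whenever $n\le n_*$, where
\[
n_*=\Big\lfloor\Big[\frac N8\Big(\frac{\epsilon^2}{5D}\Big)^\nu\Big]^{1/(1+\nu\eta)}\Big\rfloor .
\]
For large $N$ we have $n_0\le n_*\le N$.

Fix $n$ between $n_0$ and $n_*$, and take $E$ from (B) with $S=S_n$. The increments $e_j=E(s+jh+h)-E(s+jh)$ satisfy the hypotheses of the Lemma with $\mu_k=e^{-\lambda_kh}$. The kernel in (\ref{approx}) equals $\sum_{j<m}z^{-j-1}$. If $U$ were replaced by $\sum e_jz^j$, the integral term would therefore be exactly $E(s+mh)-E(s)$. Using $\sum_{j\ge0}e^{-j/(2n)}\le2n+1$ and $144<e^5$, we obtain for large $N$
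\[
\|\phi-\phi_{Nn}\|\le3\delta+(2n+1)\,130\,n^2\,144^n\delta\le400n^3e^{-2n}\le e^{-n}.
\]
Consequently (\ref{select}) holds for all $k<n_*$, and the selected index is at least $n_*$ at every $t$. Summing (\ref{select}) from $n_*$ up to the selected index gives
\[
\|\phi-\phi_N^*\|\le e^{-n_*}+2\sum_{k\ge n_*}e^{-k}<5e^{-n_*}.\qedhere
\]
\end{proof}

The integer $J$ need not be known. Suppose that (A) holds for some $J$. At order $N$, take the least $J$ whose coefficients satisfy $|b_k|\le J$ for $k\le N$. This choice is nondecreasing in $N$ and bounded, so it eventually stays at a value for which (A) holds. Theorem \ref{general} then applies, with constants depending on the law.

\section{The Technique Applied to Explicit Laws}

For $|w|<1$, the variable $\zeta$ lies in
\[
Z=\{\,|\zeta|>1/2,\ |\arg\zeta|<\pi/(2\nu)\,\}.
\]
Hence $T(w)$ lies within $O(1/J)$ of the convex sector $|\arg t|\le\pi/(2\nu)$. Suppose that $\phi$ is holomorphic and bounded within some fixed distance of this sector. Cauchy's inequality then gives (A) for all large $J$.

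\subsection{Single relaxation time}

Let $\phi(t)=H(e^{-t})$, with $H$ real and entire. Then (A) holds with $\nu=1$. Truncating the series of $H$ at degree $n$ leaves an error $O(e^{-nS})$ for $t\ge S\ge1$, so (B) holds with $\lambda_k=k$ and $\eta=0$. Thus $\|\phi-\phi_N^*\|\le e^{-cN}$ for large $N$.

The older approximants can fail even in this class. To see it, we adapt the classical construction of divergent Pad\'e sequences due to Perron and Wallin \cite{Wallin}. Let $t_1,t_2,\dots$ be dense in $(0,\infty)$, and start with $H_0(y)=y$. Given the polynomial $H_{i-1}$, let $a_k$ be the Taylor coefficients of $H_{i-1}(e^{-t})$. For an integer $n=n_i$ put
\[
\Delta(t)=\sum_{k=n}^{2n+1}\Big(\frac{t_i^{\,n-k}}{n!}-a_k\Big)t^k,\qquad
H_i(y)=H_{i-1}(y)+y\sum_{k=n}^{2n+1}c_k(1-y)^k,
\]
where $\sum c_kv^k=\Delta(-\ln(1-v))/(1-v)$.

As $n\to\infty$, the coefficients of $\Delta$ decrease faster than any geometric progression. By Cauchy's inequality on $|v|=1/2$, so do $c_n,\dots,c_{2n+1}$. We may therefore choose $n_1\ge3$ and $n_i>2n_{i-1}+1$ so that $|H_i-H_{i-1}|<2^{-i}$ for $|y|\le i$. The limit $H$ is entire, and $H(0)=0$. For $n=n_i$, the series of $\phi=H(e^{-t})$ agrees through order $2n+1$ with that of
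\begin{equation}\label{pade}
\sum_{k<n}a_kt^k+\frac{t^n}{n!\,(1-t/t_i)} .
\end{equation}
There are three consequences.

1. The function (\ref{pade}) is both the $[n/n]$ and the $[n/(n+1)]$ Pad\'e approximant of $\phi$. The poles of these approximants are thus dense on the positive time axis.

2. The series of $\phi$ begins with $1-t+t^2/2$. The control $\tau_2=1-a_1^2/(2a_0a_2)$ of Ref.~\cite{GSY} vanishes, so the self-similar exponential approximants equal $e^{-t}$ at every order. But $\phi\ne e^{-t}$, since its coefficients of orders $n_1$ and $n_1+1$ are both positive.

3. The law $\exp\int_0^t\phi$ is also an entire function of $e^{-t}$. Consider a factor approximant $\prod_{j=1}^{n+1}(1+A_jt)^{p_j}$ matching it through order $2n+2$. Its logarithmic derivative would have to equal (\ref{pade}), so no such approximant is regular on the positive axis.

\subsection{Strongly perturbed exponentials}

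If $|\phi(t)|\le C\exp(-ct^\kappa)$ with $\kappa>0$, then (B) holds with $E=0$ and $\eta=1/\kappa$. This covers the four perturbed exponentials tested in Ref.~\cite{GSY}:
\begin{center}
\begin{tabular}{lccc}
law & $\nu$ & $\eta$ & exponent in Theorem \ref{general}\\ \hline
$\sin^2t\;e^{-t^2}$ and $\ln(1+t)\,e^{-t^2}$ & any $\nu>2$ & $1/2$ & $2/(2+\nu)$\\
$e^{-t}/(1+t)$ & $1$ & $1$ & $1/2$\\
$\exp(-t/\sqrt{1+t})$ & $1$ & $2$ & $1/3$
\end{tabular}
\end{center}
All four are recovered uniformly, including the last, for which the continued exponentials performed poorly. These estimates use only analyticity and decay, and we do not claim that they are sharp for the individual functions.

\subsection{Noisy coefficients}

Fix $\nu$ and $J$ satisfying (A). Suppose that each $a_k$ carries an error of at most $\sigma t_0^{-k}$, where $t_0$ is a fixed time scale. Choose $0<w_0\le1/2$ such that $|T(w)|\le t_0/2$ for $|w|\le w_0$. The error in $b_k$ is then at most $2\sigma w_0^{-k}$, and that in $\psi_N$ is at most $4\sigma w_0^{-N}$.

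Take the largest $N$ for which $4\sigma w_0^{-N}\le e^{-8N}$; it is proportional to $\ln(1/\sigma)$. In (\ref{first}), $JN$ is replaced by $JN+1$, and the rest of the proof is unchanged. For small $\sigma$ the uniform error is therefore at most
\begin{equation}\label{noise}
\exp\big(-c\,[\ln(1/\sigma)]^{1/(1+\nu\eta)}\big).
\end{equation}
For $\eta=0$ this is a positive power of the noise level.

\section{Approximants for Systems of Differential Equations}

\subsection{Rate of convergence}

\begin{theorem}\label{upper}
Every law {\rm(\ref{ode})--(\ref{angle})} satisfies {\rm(B)} with $\eta=1-1/d$. For each $\nu\ge\pi/(\pi-2\theta)$, it satisfies {\rm(A)} for all large $J$. Hence, with $\nu$ and $\beta$ as in {\rm(\ref{beta})},
\[
\|\phi-\phi_N^*\|\le\exp(-cN^\beta)\qquad\text{for all large }N .
\]
\end{theorem}

\begin{proof}
Put $x_*=0$.

\emph{Property} (A). We use the Poincar\'e--Dulac theorem \cite{Arnold}. It states that if the convex hull of the eigenvalues at an equilibrium does not contain zero, a holomorphic vector field is locally biholomorphically equivalent to a polynomial field with only resonant nonlinear terms. This normal form is triangular, and successive integration gives $y_i(t)=p_i(t)e^{-\gamma_it}$ with polynomials $p_i$. For large real $t$ we thus have
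\begin{equation}\label{PD}
\phi(t)=\tilde H\big(p_1(t)e^{-\gamma_1t},\dots,p_d(t)e^{-\gamma_dt}\big),
\end{equation}
where $\tilde H$ is holomorphic and bounded in a polydisc about the origin.

Since $\theta+\pi/(2\nu)\le\pi/2$, every $\zeta\in Z$ satisfies
\[
\re(\gamma_i\zeta)\ge0,\qquad
\re(\gamma_i\sqrt\zeta)\ge|\gamma_i|\,|\zeta|^{1/2}\sin\frac{\pi}{4\nu}.
\]
For $|\zeta|\ge1$ put $\xi=J^{-1}\ln|\zeta|+\epsilon|\zeta|^{1/2}$. Then (\ref{map}) gives
\[
\re(\gamma_iT)\ge c_1\xi-C_1,\qquad |T|\le\xi+\xi^2+4,
\]
with positive constants independent of $J$. So there is $\xi_0$, independent of $J$, such that for $\xi\ge\xi_0$ the argument of $\tilde H$ at $t=T$ lies in the polydisc. We enlarge $\xi_0$ so that (\ref{PD}) holds for real $t\ge\xi_0$. Formula (\ref{PD}) now defines a bounded holomorphic function on $Z\cap\{|\zeta|>e^{J\xi_0}\}$.

On $Z\cap\{|\zeta|<2e^{J\xi_0}\}$, the distance from $T$ to the segment $[0,\xi_0]$ tends uniformly to zero as $J\to\infty$, because $\epsilon e^{J\xi_0}\to0$. The law is holomorphic and bounded in a fixed neighborhood of this segment, which defines $\phi(T)$ on this second region for large $J$. The overlap of the two regions is connected, and the definitions agree at its real points. Hence $\phi(T(w))$ is holomorphic in $|w|<1$, with a bound independent of $J$. Cauchy's inequality gives (A).

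\emph{Property} (B). We apply Carleman's linearization \cite{Carleman}, starting at time $S$. Fix $0<g<\min\re\gamma_i$. In a Lyapunov norm on $\mathbb C^d$ there is a ball $|x|<\varrho$ on which $F$ and $H$ are holomorphic, $|H|\le M$, and the flow satisfies $|\Phi_\tau(x)|\le e^{-g\tau}|x|$ for $\tau\ge0$. For large $S$,
\[
|x(S)|\le\varrho e^{-gS/2}\le\varrho/2 .
\]

List the multi-indices $\alpha^{(0)}=0,\alpha^{(1)},\dots$ by nondecreasing degree $m_k=|\alpha^{(k)}|$, and put $\lambda_k=\alpha^{(k)}\cdot\gamma$. Counting gives $k+1\le(m_k+1)^d$, so $m_k\ge k^{1/d}/2$ for $k\ge1$. Let $E(S+\tau)$ be the Taylor polynomial of degree $m_n-1$ of $H\circ\Phi_\tau$ about the origin, evaluated at $x(S)$.

The function $H\circ\Phi_\tau$ evolves in $\tau$ under the operator $F\cdot\nabla$. This operator does not lower degrees, so it induces a linear operator on such Taylor polynomials. The induced operator is block triangular, and its diagonal blocks come from the linear part of $F$. Its eigenvalues, with multiplicity, are therefore $-\alpha\cdot\gamma$ with $|\alpha|<m_n$. These all occur in the list $0,-\lambda_1,\dots,-\lambda_n$. By the Cayley--Hamilton theorem, $E$ satisfies the differential equation in (B).

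Let $S\ge Dn^{1-1/d}$ with $D$ large. Then $\re\lambda_k\ge gk^{1/d}/2\ge k/S$ for $k\le n$. Also, $|H\circ\Phi_\tau|\le M$ in the ball. Cauchy's inequality on the complex line through $0$ and $x(S)$ gives, for all $\tau\ge0$,
\[
|\phi(S+\tau)-E(S+\tau)|\le2Me^{-gSm_n/2}\le2Me^{-gDn/4}\le e^{-7n}.\qedhere
\]
\end{proof}

In this proof $J$ and $D$ depend on $H$ only through a bound for $|H|$ in a fixed complex neighborhood of the closure of the trajectory. The estimate is therefore uniform over observables with a common bound.

\subsection{Optimality}

Now let the rates be known. Assume that they have positive real parts and form a set invariant under complex conjugation, and put $\theta=\max|\arg\gamma_i|$. Assume also that, for some $C_0>0$,
\begin{equation}\label{dioph}
|m\cdot\gamma|\ge\exp(-C_0\max_i|m_i|)\qquad(0\ne m\in\mathbb Z^d).
\end{equation}
By the Borel--Cantelli lemma this holds for almost every such spectrum. For $d\ge2$ it also occurs with each prescribed $\theta>0$: take $e^{\pm i\theta}$ and generic real values for the other rates.

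Fix $R>1$. Let $\cal K$ be the class of real laws
\[
\phi(t)=\sum_\alpha A_\alpha e^{-(\alpha\cdot\gamma)t},\qquad\sum_\alpha|A_\alpha|R^{|\alpha|}\le1,
\]
where $\alpha$ runs over the multi-indices. These are observables along one trajectory of a real linear system, and Theorem \ref{upper} holds uniformly on $\cal K$.

\begin{theorem}\label{lower}
There is $C$ such that, for all large $N$, the class $\cal K$ contains a law $\chi_N$ with
\[
\chi_N(t)=O(t^{N+1})\quad(t\to0),\qquad \chi_N(\infty)\ge\exp(-CN^\beta).
\]
Hence every method using only $a_0,\dots,a_N$ has uniform error at least $\exp(-CN^\beta)$ on one of the laws $\pm\chi_N$.
\end{theorem}

\begin{proof}
For $d=1$ take $\chi_N=[(1-e^{-\gamma_1t})/(1+R)]^{N+1}$. Let $d\ge2$ and $b=\ln R/\min\re\gamma_i$. We shall show that every polynomial $p$ of degree at most $N$ satisfies
\begin{equation}\label{poly}
|p(0)|\le K\sup_{\alpha\ne0}\big|p(\alpha\cdot\gamma)e^{-b\,\alpha\cdot\gamma}\big|,\qquad K=\exp O(N^\beta).
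\end{equation}
This is akin to the Coppersmith--Rivlin bound for equally spaced points \cite{CR}, and it implies the theorem by a standard duality argument. Indeed, the sequence on the right tends to zero. By the Hahn--Banach theorem there are $B_\alpha$ with $\sum|B_\alpha|\le K$ such that
\[
p(0)=\sum_{\alpha\ne0}B_\alpha\,p(\alpha\cdot\gamma)e^{-b\,\alpha\cdot\gamma}
\]
for all these $p$. Taking $p(\lambda)=(-\lambda)^k$ for $0\le k\le N$, we see that
\[
\chi_N(t)=\frac1{1+K}\,\re\Big[1-\sum_{\alpha\ne0}B_\alpha e^{-(\alpha\cdot\gamma)(t+b)}\Big]
\]
has the required properties.

To prove (\ref{poly}), let $\Sigma$ be the closed sector $|\arg\lambda|\le\theta$, which is the cone generated by the $\gamma_i$. Normalize $p\ne0$ so that the maximum of $|p(\lambda)e^{-b\lambda}|$ on $\Sigma$ equals $1$, and let it be attained at $\lambda_*$. Put
\[
f(z)=p(\lambda_*+z)e^{-b(\lambda_*+z)}.
\]
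Then $|p(0)|\le1=|f(0)|$, and $|f|\le1$ on $\Sigma$.

\emph{Growth of $f$.} The polynomial $f(z)e^{bz}$ is bounded by $e^{bN}$ on $[0,N]$. By Bernstein's inequality for the growth of a polynomial off a segment, it is bounded by $(3+\sqrt8)^Ne^{bN}$ for $|z|\le N$. So $\ln|f|\le(2b+2)N$ in this disc. Put
\[
\rho=\frac{\pi}{2(\pi-\theta)}=\frac{\nu}{1+\nu}.
\]
The map $v=(-z/N)^\rho$ takes the part of the disc outside $\Sigma$ onto the half-disc $|v|<1$, $\re v>0$. There the harmonic measure of the semicircle is $\frac4\pi\re\arctan v\le\frac4\pi|v|$. The maximum principle gives
\begin{equation}\label{growth}
\ln|f(z)|\le C_2N^{1-\rho}|z|^\rho\qquad(|z|\le N).
\end{equation}

\emph{Interpolation.} Write $\lambda_*=\sum s_i\gamma_i$ with $s_i\ge0$, and let $\Gamma=\sum|\gamma_i|$. Take $L=\lceil C_3N^{(1-\rho)/(d-\rho)}\rceil$. Then $L=o(N)$ and $L^d=O(N^\beta)$. Consider the nodes
\[
z_\alpha=\sum_i(\lfloor s_i\rfloor+\alpha_i)\gamma_i-\lambda_*,\qquad\alpha\in\{1,\dots,L\}^d .
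\]
They are distinct by (\ref{dioph}), and $|z_\alpha|\le\Gamma L$. Each $|f(z_\alpha)|$ is one of the terms in the supremum in (\ref{poly}). Hermite's interpolation formula reads
\[
f(0)=\sum_\alpha\ell_\alpha f(z_\alpha)+\frac1{2\pi i}\oint_{|z|=3\Gamma L}\frac{f(z)}z\prod_\alpha\frac{-z_\alpha}{z-z_\alpha}\,dz,
\qquad \ell_\alpha=\prod_{\alpha'\ne\alpha}\frac{z_{\alpha'}}{z_{\alpha'}-z_\alpha}.
\]
By (\ref{growth}), the integral term is at most $2^{-L^d}\exp[C_2N^{1-\rho}(3\Gamma L)^\rho]$. This is below $1/2$ when $C_3$ is large.

\emph{Size of the weights.} Fix $\alpha$, and divide the indices $\alpha'$ into $L^{d-1}$ rows in which only $\alpha'_1$ varies. In each row the differences $z_{\alpha'}-z_\alpha=(\alpha'-\alpha)\cdot\gamma$ are spaced by $\gamma_1$. If they are numbered $k=0,\dots,L-1$ by increasing modulus, the $k$th has modulus at least $k|\gamma_1|/2$. The one with $k=0$ has modulus at least $e^{-C_0L}$, unless it is the omitted difference with $\alpha'=\alpha$. Each row therefore contributes to $|\ell_\alpha|$ a factor of at most
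\[
\max\big(1,\Gamma Le^{C_0L}\big)\frac{(2\Gamma L/|\gamma_1|)^{L-1}}{(L-1)!}\le e^{C_4L}.
\]
Thus $|\ell_\alpha|\le\exp(C_4L^d)$, and $1\le2L^d\exp(C_4L^d)\max_\alpha|f(z_\alpha)|$. This proves (\ref{poly}).
\end{proof}

For a given method, the unfavorable law can be chosen independently of $N$. Take $\sum_i\pm\exp(-N_i^\beta)\chi_{N_i}$ with rapidly increasing $N_i$. Its coefficients through order $N_i$ are fixed by the terms before the $i$th. We can thus choose the $i$th sign so that the method's error on the $i$th partial sum is at least $\exp[-(C+1)N_i^\beta]$. If the later $N_j$ are large enough, the remaining terms change this error by less than half.

The exponent $\beta$ in the noise bound (\ref{noise}) is optimal as well. For $R\ge\exp(2t_0\max|\gamma_i|)$ we have $|\chi_N|\le1$ in $|t|\le2t_0$. All coefficients of $\chi_N$ are then at most $2^{-N}t_0^{-k}$, so they are hidden by noise of level $\sigma=2^{-N}$.

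\subsection{Unknown angle}

If no bound on $\theta$ is available, one rule still gives an error below $\exp(-N^{\beta'})$ for every law (\ref{ode})--(\ref{angle}), every $\beta'<\beta$ and all large $N$. It follows Gold's principle of identification by enumeration \cite{Gold}.

List all quadruples $(\nu,J,\kappa,K)$, where $\nu\ge1$ and $\kappa>0$ are rational and $J,K$ are positive integers. Let $\phi_N^{*i}$ be built with the $\nu$ and $J$ of the $i$th quadruple. Say that this quadruple survives at order $N$ if
\[
|b_k|\le J\quad(k\le N),\qquad
\|\phi_k^{*i}-\phi_N^{*i}\|\le K\exp(-k^\kappa)\quad(2\le k\le N).
\]
If it survives, let $\Pi_i$ send a real number to the nearest point of the interval with center $\phi_N^{*i}(t)$ and half-length $K\exp(-N^\kappa)$. Otherwise let $\Pi_i$ be the identity. The rule returns the nested value $\Pi_1(\Pi_2(\cdots\Pi_N(a_0)\cdots))$.

A quadruple that survives at infinitely many orders satisfies (A), so its approximants converge uniformly by Theorem \ref{general}. Letting $N\to\infty$ in the survival test shows that its intervals contain $\phi(t)$ at all orders and times.

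For each rational $0<\kappa<\beta$, Theorems \ref{general} and \ref{upper} supply a quadruple with this $\kappa$ that always survives; let $i_0$ be its index. For large $N$, every survivor with $i\le i_0$ is one that survives infinitely often. The output of $\Pi_{i_0}$ is then within $2K\exp(-N^\kappa)$ of $\phi(t)$. The remaining projections are onto intervals containing $\phi(t)$, so they cannot increase this distance. Taking $\kappa>\beta'$ proves the claim.

\subsection{Friction and damped motion}

The Ruina--Dieterich relaxation studied in Ref.~\cite{GSY} has the form $\dot x=A-Bx^p$, with $A$, $B$, $p$ and $x(0)$ positive. Here $d=1$ and $\theta=0$, so
\[
\|x-x_N^*\|\le e^{-cN}
\]
for all large $N$, for all values of the parameters and any initial displacement. In Ref.~\cite{GSY} the equilibrium value was inserted by hand, and the accuracy was checked through fifth order for one set of parameters. Here the equilibrium value is recovered from the series.

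For a gradient flow into a nondegenerate minimum the rates are real, and $\beta=d/(2d-1)$. Consider also the oscillator $\ddot x+2\kappa\dot x+V'(x)=0$, with $\kappa>0$ and $V''(x_*)=\omega^2>0$. We obtain $\beta=2/3$ when $\kappa\ge\omega$, and
\[
\beta=\frac{2\pi-4\theta}{3\pi-4\theta},\qquad\cos\theta=\frac\kappa\omega,
\]
when $\kappa<\omega$. The exponent tends to zero with the damping, and by Theorem \ref{lower} this loss is unavoidable for general observables.

\section{Concluding Remarks}

Every analytic relaxation to a linearly stable equilibrium can be recovered on the whole time axis from its short-time series. The best exponent of convergence over this class is (\ref{beta}). It is fixed by the number of degrees of freedom and the largest argument of a relaxation rate.

The results are asymptotic in $N$. The constants $c$ and $C$ in the upper and lower bounds have not been matched or optimized. We have made no numerical tests, and with only a few terms the older approximants may well be more accurate. Series with zero radius of convergence, such as the Euler series also considered in Ref.~\cite{GSY}, lie outside the present theory.

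\end{document}
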